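\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Codes with hierarchical locality by averaging over eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ballentine, Barg, and Vl\u{a}du\c{t} constructed codes with hierarchical
locality from coverings of curves, and deduced that there are asymptotically
good families of such codes whose middle codes are optimal. We give a shorter
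proof of this theorem. An ordinary one-point code on a Garcia--Stichtenoth curve
splits into eigenspaces of a cyclic shift, and the required code is a sum of
some of them, selected by the pigeonhole principle. No quotient curves are
needed, and the bound on the rate improves. We also give a direct proof of the
parameters of the general covering construction. One clause of its original
statement, on the distance of the middle codes, fails without an additional
hypothesis. We give a counterexample and a corrected version.
\end{abstract}

\section{Introduction}
A locally recoverable (LRC) code allows a storage system to rebuild a lost
symbol from a few of the surviving ones \cite{GHSY}. Codes with hierarchical
locality (H-LRC codes), introduced in \cite{SAK}, gather the small repair groups
into blocks, each of which can repair several erasures on its own. The code
carried by a block is called a middle code.

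Ballentine, Barg, and Vl\u{a}du\c{t} obtained H-LRC codes from a chain of
coverings $X\to Y\to Z$ \cite[Prop.~IV.1]{BBV}, and from this construction they
derived the following result \cite[Theorem~IX.3]{BBV}. If $q=q_0^2$ and
$\nu=(a+1)(b+1)$ divides $q_0+1$, then there is a family of linear $q$-ary H-LRC
codes with locality $((ab,a+3),(a,2))$ and optimal middle codes of length $\nu$,
whose rate $R$ and relative distance $\delta$ asymptotically satisfy
\begin{equation}\label{eq:old}
R\ge\frac{ab}{(a+1)(b+1)}\Big(1-\delta-\frac{q_0+ab+b-1}{q_0^2-1}\Big).
\end{equation}
Their proof forms two quotients of a Garcia--Stichtenoth curve, builds a
function space from a Riemann--Roch space on the lower quotient and two
primitive elements, counts the poles of these functions, and bounds the genus of
the quotient by the Riemann--Hurwitz formula. The one-level results of
\cite{BTV,LMX} are also obtained from coverings. A different method, based on
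local expansions \cite{MX}, gives a one-level bound of slope $-1$ in $\delta$,
which does not yield \eqref{eq:old}.

Our main result is a proof that omits all of these steps. We begin with the
usual one-point code on the curve. It is invariant under a shift of order $\nu$,
so it is the sum of $\nu$ eigenspaces, and we keep $ab$ of them. Discarding
eigenspaces cannot lower the distance. The pattern of the retained eigenvalues
determines the middle code, and some translate of this pattern keeps at least
the fraction $ab/\nu$ of the dimension. The outcome (Theorem~\ref{thm:main}) is
\begin{equation}\label{eq:new}
R\ge\frac{ab}{(a+1)(b+1)}\Big(1-\delta-\frac{q_0+1}{q_0^2-1}\Big),
\end{equation}
which implies \eqref{eq:old} and holds at every level of the tower. The proof
occupies Sections~\ref{sec:qc}--\ref{sec:asymp}. From algebraic geometry it uses
only Riemann's inequality and the basic properties of the tower \cite{GS}, on
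which \cite{BBV} also relies.

Section~\ref{sec:cover}, which is independent of that proof, treats the general
covering construction. We obtain its parameters by counting the nonzero rows of
an array. This proves the claims of \cite[Prop.~IV.1]{BBV} apart from one case
of the bound on the middle distance, and we show that this case is false as
stated.

Most of our ingredients are known. The middle code is that of Tamo and Barg
\cite{TB}. The eigenspaces are the constituents of a quasi-cyclic code
\cite{LS}, and Bastos \emph{et al.} \cite{BAFS} read off the locality of such a
code from its nonzero constituents. Locality of cyclic codes is described
through their zeros in \cite{TBGC}, where translates of the zero set are also
used, and in \cite{CB} for the hierarchical case. Automorphisms of optimal
towers have been applied to codes in \cite{St06,GX,LMX}, and averaging over
translates is familiar from the Elias--Bassalygo argument. To our knowledge, the
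new step is to select the constituents by averaging, so that no function space
has to be constructed.

\section{Definitions}
All codes are linear over $\ff_q$, and $\cC|_I$ denotes the restriction of $\cC$
to a set $I$ of coordinates.

\begin{definition}[\cite{GHSY,SAK}]
A code $\cC$ has \emph{locality} $(r,\rho)$ if each coordinate belongs to a set
$I$ with $\dim\cC|_I\le r$ and $d(\cC|_I)\ge\rho$. It is an \emph{H-LRC code
with locality} $((r_1,\rho_1),(r_2,\rho_2))$ if each coordinate belongs to a set
$I$ for which the \emph{middle code} $\cC|_I$ has dimension at most $r_1$,
distance at least $\rho_1$, and locality $(r_2,\rho_2)$.
\end{definition}

An $[n,k,d]$ code with locality $(r,2)$ satisfies \cite{GHSY}
\begin{equation}\label{eq:sb}
d\le n-k+2-\lceil k/r\rceil,
\end{equation}
and it is \emph{optimal} if equality holds.

Curves are smooth, projective, and absolutely irreducible over $\ff_q$. We use
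two standard facts about a divisor $G$ on a curve of genus $g$ \cite{St09}.
First, $\dim L(G)\ge\deg G+1-g$ (Riemann's inequality). Second, a nonzero
function in $L(G)$ has at most $\deg G$ zeros outside the support of $G$.

\section{H-LRC codes from covering maps}\label{sec:cover}
We recall the construction of \cite[Sec.~IV]{BBV}. Let
$X\xrightarrow{\phi_2}Y\xrightarrow{\phi_1}Z$ be separable maps of degrees
$r+1\ge2$ and $s+1\ge3$. Put $\psi=\phi_1\circ\phi_2$ and $\nu=(r+1)(s+1)$. Let
$S$ consist of $m$ rational points of $Z$, each with $\nu$ rational preimages on
$X$. We call these $m$ fibers \emph{blocks}. A block consists of $s+1$ fibers of
$\phi_2$, which we call its \emph{rows}.

Let $x\in\ff_q(X)$ and $y\in\ff_q(Y)$ be primitive elements of the two
extensions, with no poles above $S$. We assume that $x$ is injective on each row
and that $y$ takes different values on different rows of a block. (The
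interpolation in \cite{BBV} requires this as well, and for one covering it is an
explicit hypothesis in \cite{BTV}.) Let $Q$ be an effective divisor on $Z$ with
support disjoint from $S$. The code $\cC$, of length $n=m\nu$, is obtained by
evaluating on the blocks the functions
\begin{equation}\label{eq:V}
\sum_{i=0}^{r-1}\sum_{j=0}^{s-1}f_{ij}\,x^iy^j,\qquad f_{ij}\in L(Q).
\end{equation}

\begin{proposition}\label{prop:cover}
The restriction of $\cC$ to any block has dimension $rs$, locality $(r,2)$, and
distance $\rho_1\ge4$. Furthermore,
\begin{equation}\label{eq:d}
d(\cC)\ge n-\nu\deg Q-(s-1)(r+1)\deg(y)-(r-1)\deg(x).
\end{equation}
If $\deg Q<m$, in particular if the right-hand side of \eqref{eq:d} is positive,
then $\dim\cC=rs\dim L(Q)\ge rs(\deg Q+1-g_Z)$. Finally:
\begin{enumerate}
\item[(a)] if $x$ is injective on the block, then $\rho_1\ge\min(r+3,6)$;
\item[(b)] if $y=A(x)/B(x)$ on the block, where $A,B$ are polynomials of degree
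at most $r+1$ and $B(x)$ has no zero on the block, then $\rho_1=r+3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $f_{ij}$ are constant on a block, and $1\in L(Q)$. So the words on a block
are the evaluations of all polynomials $F(x,y)$ with $\deg_xF<r$ and
$\deg_yF<s$. On the row where $y=y_u$, such a polynomial becomes $F(x,y_u)$.
This is either the zero polynomial or is nonzero at two or more of the $r+1$
points of the row, which gives locality $(r,2)$. If $F\ne0$, then at most $s-1$
of the $s+1$ polynomials $F(x,y_u)$ are zero. Hence $F$ has weight at least $4$.
It follows that $\rho_1\ge4$ and that the dimension on the block is $rs$.

In particular, if \eqref{eq:V} gives the zero codeword, then every $f_{ij}$
vanishes on $S$. When $\deg Q<m$ this forces $f_{ij}=0$, which gives $\dim\cC$.
The bound \eqref{eq:d} holds because the functions \eqref{eq:V} belong to
$L\big(\psi^*Q+(s-1)\phi_2^*(y)_\infty+(r-1)(x)_\infty\big)$.

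(a) A word with three or more nonzero rows has weight at least $6$. If it has
exactly two, then $F=p(x)\prod_u(y-y_u)$, where $u$ runs over the $s-1$ zero
rows. At most $r-1$ of the remaining $2(r+1)$ points are zeros of $p(x)$, so the
weight is at least $r+3$.

(b) Here $x$ determines the row, so $x$ is injective on the block. A nonzero
word has the same zeros as $B(x)^{s-1}F(x,A(x)/B(x))$, a polynomial in $x$ of
degree at most $(s-1)(r+1)+r-1=\nu-(r+3)$. Thus $\rho_1\ge r+3$, and
\eqref{eq:sb} gives equality.
\end{proof}

The bound stated in \cite[Prop.~IV.1]{BBV} is
\[
\rho_1\ge\max\big(2(r+1)-\deg_\psi(x)(r-1),\,4\big).
\]
We read $\deg_\psi(x)$ as the largest number of points of a block at which $x$
takes a common value, in agreement with \cite[Sec.~VII]{BBV}. For
$\deg_\psi(x)\ge2$ the bound says $\rho_1\ge4$, which we have proved. For
$\deg_\psi(x)=1$ it says $\rho_1\ge r+3$. This follows from (a) when $r\le3$,
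and it fails for every $r\ge4$.

\begin{example}\label{ex:counter}
Let $r\ge4$, $s=2$, and $q\equiv1\pmod{3(r^2-1)}$; for instance, $r=4$ and
$q=181$. Let $X,Y,Z$ be projective lines with coordinates $w$, $y=w^{r+1}$, and
$z=y^3$. Let $S$ be the set of nonzero $\nu$th powers, and let $Q=\infty$. The
block over $z=1$ has the three rows $\{w^{r+1}=\omega\}$, where $\omega^3=1$.

The sets $E_\omega=\{\xi\in\ff_q:\xi^{r-1}=\omega\}$ are disjoint, and each has
$r-1$ elements. Choose a permutation of $\ff_q$ that, for each $\omega$, maps
some $r-1$ points of the row $\omega$ onto $E_\omega$. Let $x\in\ff_q[w]$ be a
polynomial inducing this permutation. Then $x$ is injective on all the rational
points of $X$. It is a primitive element over $\ff_q(y)$, because it takes $r+1$
different values on a fiber of $\phi_2$.

The function $x^{r-1}-y$ is of the form \eqref{eq:V}, and it has exactly $r-1$
zeros in each of the three rows. Therefore $\rho_1=6<r+3$, and (a) cannot be
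improved.
\end{example}

This does not affect \eqref{eq:old}: its proof in \cite{BBV} has $y=x^{r+1}$, so
that (b) applies.

\section{H-LRC codes from quasi-cyclic codes}\label{sec:qc}
From now on $\nu$ divides $q-1$, and $\zeta\in\ff_q^*$ has order $\nu$. For
$e\in\ZZ_\nu$ put $v_e=(\zeta^{ei})_{i\in\ZZ_\nu}$. These vectors form a basis
of $\ff_q^\nu$. For $T\subseteq\ZZ_\nu$ let $\cD_T$ be the span of
$\{v_e:e\in T\}$. Equivalently, $\cD_T$ is obtained by evaluating the
polynomials with exponents in $T$ at the $\nu$th roots of unity.

\subsection{The middle code}
The following code is from \cite{TB}; we include the proof for completeness.

\begin{lemma}\label{lem:middle}
Let $\nu=(a+1)(b+1)$ with $a,b\ge1$, and let
$T=\{\alpha+(a+1)\beta:\,0\le\alpha<a,\ 0\le\beta<b\}$. Then $\cD_T$ is an
optimal $[\nu,ab,a+3]$ code with locality $(a,2)$.
\end{lemma}

\begin{proof}
The dimension is $|T|=ab$. The largest element of $T$ is $\nu-(a+3)$, so the
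distance is at least $a+3$. On each coset of the group of $(a+1)$th roots of
unity, the monomial $x^{a+1}$ is constant. Hence on these $a+1$ points a
codeword is given by a polynomial of degree less than $a$, which proves the
locality. The right-hand side of \eqref{eq:sb} is $\nu-ab+2-b=a+3$.
\end{proof}

\subsection{Averaging over eigenspaces}
Index $m\nu$ coordinates by pairs $(u,i)$, where $1\le u\le m$ and
$i\in\ZZ_\nu$. The coordinates with a given $u$ form a \emph{block}. A code is
\emph{quasi-cyclic} if it is invariant under the shift $\sigma$ defined by
$(\sigma c)_{u,i}=c_{u,i+1}$.

\begin{proposition}\label{prop:avg}
Let $\cB$ be a quasi-cyclic $[m\nu,k,d]$ code whose restriction to every block
is $\ff_q^\nu$. For any nonempty $T\subseteq\ZZ_\nu$ there is a code $\cC$ of
length $m\nu$, dimension at least $|T|k/\nu$, and distance at least $d$, whose
restriction to every block is $\cD_T$.
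\end{proposition}

\begin{proof}
Since $\sigma^\nu=1$ and $\ff_q$ contains $\nu$ distinct $\nu$th roots of unity,
\[
\cB=\bigoplus_{e\in\ZZ_\nu}\cB_e,\qquad
\cB_e=\{c\in\cB:\sigma c=\zeta^ec\}.
\]
On any block, the words of $\cB_e$ are multiples of $v_e$. Every multiple
occurs, because the restrictions of the $\nu$ spaces $\cB_e$ together span
$\ff_q^\nu$.

Consider the $\nu$ subcodes $\bigoplus_{e\in T}\cB_{e+h}$, $h\in\ZZ_\nu$. Each
eigenspace appears in exactly $|T|$ of them, so their dimensions add up to
$|T|k$. Choose one of dimension at least $|T|k/\nu$, and multiply its coordinate
$(u,i)$ by $\zeta^{-hi}$ for all $u,i$. This preserves weights and turns
$v_{e+h}$ into $v_e$, so it yields the required code.
\end{proof}

\section{Quasi-cyclic codes from the Garcia--Stichtenoth tower}\label{sec:GS}
Let $q=q_0^2$. For $j\ge1$ let $X_j$ be the curve with function field
$\ff_q(x_1,\dots,x_j)$, where
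\begin{equation}\label{eq:GS}
(x_ix_{i+1})^{q_0}+x_ix_{i+1}=x_i^{q_0+1},\qquad 1\le i<j.
\end{equation}
Put $n=q_0^{j-1}(q-1)$. Garcia and Stichtenoth \cite{GS} proved the following.
\begin{enumerate}
\item[(i)] The curve $X_j$ is absolutely irreducible, and each step of the tower
has degree $q_0$.
\item[(ii)] The function $x_1$ has a unique pole $P_\infty$ on $X_j$, which is
rational and has order $q_0^{j-1}$.
\item[(iii)] The set $D=x_1^{-1}(\ff_q^*)$ consists of $n$ rational points.
\item[(iv)] The genus $g$ of $X_j$ is at most $q_0^j+q_0^{j-1}=n/(q_0-1)$.
\end{enumerate}
Let $\cB(\ell)$ be the one-point code obtained by evaluating $L(\ell P_\infty)$
on $D$. For $\ell<n$ it has distance at least $n-\ell$ and dimension at least
$\ell+1-g$.

\begin{proposition}\label{prop:GS}
The points of $D$ can be arranged in blocks of size $\nu$ so that $\cB(\ell)$ is
quasi-cyclic. If $\ell\ge(\nu-1)q_0^{j-1}$, then its restriction to every block
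is $\ff_q^\nu$.
\end{proposition}

\begin{proof}
For $\eta\in\ff_q^*$, the substitution
$(x_i,x_{i+1})\mapsto(\eta x_i,\eta^{q_0}x_{i+1})$ multiplies both sides of
\eqref{eq:GS} by $\eta^{q_0+1}$, because this element lies in $\ff_{q_0}$. By
(i), equation \eqref{eq:GS} is irreducible in $x_{i+1}$ over
$\ff_q(x_1,\dots,x_i)$. Extending one step at a time, we get an automorphism
$\tau$ of $X_j$ with $x_i\circ\tau=\zeta^{q_0^{i-1}}x_i$ for all $i$.

We have $\tau^\nu=1$ and $x_1(\tau P)=\zeta x_1(P)$. Hence $\tau$ fixes
$P_\infty$ and splits $D$ into orbits of size $\nu$. Choose a point $P_u$ in
each orbit, and give $\tau^iP_u$ the index $(u,i)$. The map
$f\mapsto f\circ\tau$ preserves $L(\ell P_\infty)$ and acts on codewords as
$\sigma$.

If $\ell\ge(\nu-1)q_0^{j-1}$, then $x_1^e\in L(\ell P_\infty)$ for $0\le e<\nu$.
On the block $u$ this function evaluates to $x_1(P_u)^ev_e$, and these $\nu$
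vectors span $\ff_q^\nu$.
\end{proof}

\section{Asymptotic parameters}\label{sec:asymp}
Combining the last two sections gives our main result.

\begin{theorem}\label{thm:main}
Let $q=q_0^2$, let $a,b\ge1$, and suppose that $\nu=(a+1)(b+1)$ divides $q-1$.
Let $0<\delta\le1-\frac{\nu-1}{q-1}$. For every $j\ge1$ there is a linear
$q$-ary H-LRC code of length $n=q_0^{j-1}(q-1)$ with locality
$((ab,a+3),(a,2))$, distance at least $\delta n$, and rate
\[
R\ge\frac{ab}{(a+1)(b+1)}\Big(1-\delta-\frac1{q_0-1}\Big).
\]
All its middle codes are optimal $[\nu,ab,a+3]$ codes.
\end{theorem}

\begin{proof}
Take $\ell=\lfloor(1-\delta)n\rfloor$, so that $(\nu-1)q_0^{j-1}\le\ell<n$. The
code $\cB(\ell)$ has distance at least $\delta n$ and dimension at least
\[
\ell+1-g\ge n\Big(1-\delta-\frac1{q_0-1}\Big).
\]
By Proposition~\ref{prop:GS} it satisfies the hypotheses of
Proposition~\ref{prop:avg}. Apply the latter with the set $T$ of
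Lemma~\ref{lem:middle}.
\end{proof}

This contains \cite[Theorem~IX.3]{BBV}. Indeed, if $\nu$ divides $q_0+1$, then
it divides $q-1$, and $\frac{\nu-1}{q-1}<\frac1{q_0-1}$. So the theorem covers
every $\delta>0$ for which \eqref{eq:new} is nontrivial. The right-hand side of
\eqref{eq:new} exceeds that of \eqref{eq:old} by
$\frac{ab}{\nu}\cdot\frac{ab+b-2}{q-1}\ge0$.

\begin{example}
For $q_0=19$, $a=3$, $b=4$, and $\delta=1/2$, the bound \eqref{eq:old} gives
$R\ge0.243$, while Theorem~\ref{thm:main} gives $R\ge4/15>0.266$.
\end{example}

\begin{remark}
The same proof works for any nonempty $T\subseteq\ZZ_\nu$, with $|T|/\nu$ in
place of $ab/\nu$. Thus any nonzero cyclic code whose length divides $q-1$ can
serve as the middle code, including cyclic codes with further levels of
hierarchy \cite{CB}. The choice $\nu=r+1$ and $T=\{0,\dots,r-1\}$ gives LRC
codes with locality $(r,2)$ and
$R\ge\frac r{r+1}\big(1-\delta-\frac1{q_0-1}\big)$ for
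$0<\delta\le1-\frac r{q-1}$.
\end{remark}

\end{document}
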